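\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Ergodicity of Hard Balls in Slightly Rough Convex Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ hard balls in a strictly convex container in $\R^d$, $d\ge2$.
Collisions between balls are elastic and deterministic.
A ball that hits the wall keeps its speed, but its outgoing direction receives a random perturbation, which may be arbitrarily small and arbitrarily rare.
We prove Boltzmann's ergodic hypothesis for this isolated system, for every $N$ and every density at which the configuration space is connected: if the perturbation preserves the cosine law, the microcanonical measure is ergodic and mixing.
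At arbitrary density, the only first integrals are the energies of groups of balls that cannot touch one another.
Without the perturbation these statements are false in general.
\end{abstract}

\maketitle

\section{Introduction}

The gas of hard balls is the classical test case for Boltzmann's ergodic hypothesis.
On a flat torus the hypothesis is a theorem, after a long development running from Sinai~\cite{Sin70} and Sinai and Chernov~\cite{SC87} to Sim\'anyi~\cite{Sim13}.
A real gas, however, is held by walls.
Two balls in a rectangular box are known to be ergodic~\cite{Sim99}, but for curved walls the hypothesis fails in general.
A round container conserves angular momentum, and a single ball in a smooth planar oval has caustics~\cite{Laz73}.
The usual physical answer is that no wall is perfectly smooth, and that the slightest roughness should destroy every conserved quantity except the energy.

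This paper proves that assertion for strictly convex containers.
The dimension and the number of balls are arbitrary, and the gas need not be dilute.
The wall exchanges no energy with the gas, and the collisions between balls carry no noise.

For one particle on a planar table the assertion was proved by Markarian, Rolla, Sidoravicius, Tal and Vares~\cite{MRSTV15}, and we take our starting idea from them.
A measure-preserving dynamics cannot lose the volume that a small random kick adds to a set.
Recurrence therefore turns local kicks into moves that can be undone, and connectedness spreads their effect.

With many balls, a kick acts on only $d-1$ of the $2Nd-1$ coordinates, and some balls may never reach the wall.
Informally, we get around this as follows.
Since kicks can be undone, a ball on the wall may follow one short chord forward in time and another backward.
An invariant function is thus unchanged when this ball is displaced along the wall with the clock stopped.
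Such a ball can be parked, and it can absorb the kinetic energy of any ball that comes to touch it.
That ball is then parked as well.
Eventually the whole gas is stored in trees of touching balls that grow from the wall.
We then release the balls one at a time, using the monotone quadratic form and the transversality of past and future singularities from~\cite{SC87}.

Random reflections of a single particle are studied in~\cite{Eva01,CPSV09}, among many other papers.
Interacting particles with stochastic walls go back to~\cite{GLP81,GKI85}, see also the survey~\cite{BLR00}.
There the wall is a heat bath that resamples the speed, so it can cool or heat the system; ours cannot.
The closest energy-conserving result that we know is due to Burdzy and Ma{\l}ecki~\cite{BM21}.
They prove uniqueness of the stationary law for one ball in a gas of point particles that do not collide with each other and are reflected diffusely.
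The device of keeping particles near the wall appears in their proof.
First integrals of dense deterministic gases that are polynomial in the momenta are studied in~\cite{Smi26}.
We know of no earlier ergodic theorem for an arbitrary number of mutually colliding balls in a curved container at fixed energy.

Section~\ref{sec:models} defines the system and states the theorems.
Section~\ref{sec:det} contains the facts about the deterministic motion that we need.
Our central statement is Proposition~\ref{pr:main} in Section~\ref{sec:markov}, where Theorem~\ref{th:erg} is deduced from it.
The proposition is proved in Section~\ref{sec:proof}, and Section~\ref{sec:mixing} treats mixing.

\section{Models and results}
\label{sec:models}

Let $d\ge2$ and $N\ge1$.
The balls have unit mass and diameter $a>0$, and their centres move in a compact set $K\subset\R^d$ with nonempty interior.
\emph{Throughout, $K$ is strictly convex and has $C^1$ boundary.}
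Its outer unit normal is $\nu$.
The configuration space is
\[
\C=\{q\in(\inte K)^N:\ |q_i-q_j|>a \text{ for } i\ne j\}.
\]
A boundary point is \emph{simple} if exactly one of the constraints is active there.
Fix a connected component $Q$ of $\C$, and let $\lambda$ be the normalized Liouville measure on $Q\times\{v\in\R^{Nd}:|v|=1\}$.

The balls move freely between collisions.
When $i$ and $j$ collide, with $m=(q_i-q_j)/a$,
\begin{equation}\label{eq:coll}
v_i^+=v_i+\kappa m,\qquad v_j^+=v_j-\kappa m,\qquad \kappa=(v_j-v_i)\cdot m .
\end{equation}
A ball that hits the wall at $p$ keeps its speed.
Let $H_p$ be the hemisphere of unit vectors $\theta$ with $\theta\cdot\nu(p)<0$.
If specular reflection would give the direction $\theta\in H_p$, the actual direction has law
\[
R_p(\theta,\dd\theta')=\rho_p(\theta,\theta')\,\dd\theta'+\Big(1-\int_{H_p}\rho_p(\theta,\cdot)\Big)\delta_\theta(\dd\theta').
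\]
Here $\rho\ge0$ is jointly measurable and $\int\rho_p(\theta,\cdot)\le1$.
Our only assumption is
\begin{itemize}
\item[(H)] every $\theta\in H_p$ has a neighbourhood $G$ such that $\rho_p>0$ on $G\times G$.
\end{itemize}
We say that the wall \emph{preserves the cosine law} if $|\theta\cdot\nu(p)|\,\dd\theta$ is invariant under $R_p$ for every $p$.

The planar law of~\cite{MRSTV15} satisfies (H).
Another example is $\rho_p(\theta,\theta')=c\,|\theta'\cdot\nu(p)|$ for $|\theta-\theta'|<\epsilon$, and $\rho_p=0$ otherwise, with $c,\epsilon>0$ as small as we please.
This law preserves the cosine law.
So does diffuse re-emission with probability $\epsilon$.

Let $\Sigma$ be the set of states $(q,v)$ with $|v|=1$ such that $q\in\partial Q$ is simple, a ball $l$ is on the wall, and $v_l\cdot\nu(q_l)<0$.
Let $\mu$ be the probability measure on $\Sigma$ proportional to $|v_l\cdot\nu(q_l)|\,\dd q\,\dd v$.
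The map $T:\Sigma\to\Sigma$ follows the motion up to the next collision with the wall and reflects specularly there.
It is defined almost everywhere and preserves $\mu$, see Section~\ref{sec:det}.

\begin{definition*}
The kernel $P(x,\cdot)$ on $\Sigma$ is obtained from $Tx$ by applying $R$ to the direction of the ball on the wall.
A set $A\subset\Sigma$ is \emph{absorbing} if $P(x,A)=1$ for $\mu$-almost every $x\in A$.
\end{definition*}

The kernel preserves absolute continuity, so the chain is defined for all times from almost every starting point.
We write $Z_t$ for the corresponding process in continuous time.

Call two balls \emph{neighbours} if they touch at some simple point of $\partial Q$.
The connected components of this graph are the \emph{groups} of $Q$, and $Q$ is \emph{interacting} if there is only one group.

If $\C$ is connected, then it is interacting.
Indeed, for $N\ge2$ take a configuration with a unique closest pair, and contract it towards an interior point of $K$.
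The first contact is simple.
Relabelling the balls then shows that any two are neighbours.

\begin{theorem}\label{th:erg}
Suppose that \textup{(H)} holds and that $Q$ is interacting.
Then every absorbing set has $\mu$-measure $0$ or $1$, and $P$ has at most one absolutely continuous stationary probability measure.
If the wall preserves the cosine law, then for every $\varphi\in L^1(\lambda)$ and $\lambda$-almost every initial state,
\[
\frac1t\int_0^t\varphi(Z_s)\,\dd s\longrightarrow\int\varphi\,\dd\lambda\qquad\text{almost surely.}
\]
\end{theorem}

\begin{theorem}\label{th:mix}
Suppose that \textup{(H)} holds, that $Q$ is interacting and that the wall preserves the cosine law.
If $Z_0$ has law $\lambda$, then for all $\varphi,\psi\in L^2(\lambda)$,
\[
\mathbb E[\varphi(Z_0)\psi(Z_t)]\longrightarrow\int\varphi\,\dd\lambda\int\psi\,\dd\lambda\qquad\text{as }t\to\infty .
\]
\end{theorem}

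The hypothesis on $Q$ cannot be dropped, because the energy of each group is conserved.
Proposition~\ref{pr:main} shows that there is no other obstruction.
Unlike~\cite{MRSTV15}, we obtain no rate of convergence.
The proof uses strict convexity and the equality of the masses and of the diameters.

\section{Basic properties of hard balls in convex containers}
\label{sec:det}

Some of the balls will later be replaced by fixed obstacles, so we allow these from the start.
Let $y=(y_j)$ be a finite, possibly empty, family of distinct points of $K$, and let $I$ be a nonempty set of balls.
Put
\[
D^y=\{q\in(\inte K)^I:\ |q_i-q_k|>a\text{ for }i\ne k,\quad |q_k-y_j|>a\text{ for all }k,j\}.
\]
The simple points of $\partial D^y$ form \emph{collision faces}, \emph{wall faces} and \emph{obstacle faces}.
The last two kinds are called \emph{outer faces}.

A state $(q,v)$ with $q\in D^y$ is \emph{forward regular} if its trajectory meets an outer face transversally, after finitely many simple transversal collisions.
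\emph{Backward regular} states are defined in the same way.
Both conditions are open.

We recall the derivative of the flow~\cite{SC87}.
At a transversal collision of $i$ and $j$, write~\eqref{eq:coll} as $v^+=Sv^-$, with $S$ an orthogonal reflection.
Then
\[
\delta q^+=S\,\delta q^-,\qquad \delta v^+=S(\delta v^-+\Theta\,\delta q^-),
\]
where $\Theta$ is symmetric and nonnegative, with kernel $\{w:w_i-w_j\in\R(v_i^--v_j^-)\}$.
A covector $\xi\cdot\dd q+\eta\cdot\dd v$ carried by the flow therefore satisfies $\dot\xi=0$ and $\dot\eta=-\xi$ in free flight.
At a collision, $\eta^-=S\eta^+$ and $\xi^-=S\xi^++\Theta\eta^-$.
Hence
\begin{equation}\label{eq:mono}
\frac{\dd}{\dd t}(\xi\cdot\eta)=-|\xi|^2\ \text{ in flight},\qquad
\xi^+\!\cdot\eta^+=\xi^-\!\cdot\eta^--\eta^-\!\cdot\Theta\eta^-\ \text{ at a collision}.
\end{equation}

\begin{lemma}\label{le:sing}
The states with $v\ne0$ that are not forward regular are covered by countably many $C^1$ hypersurfaces whose conormals satisfy $\xi\cdot\eta>0$.
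The same holds for backward regularity, with $\xi\cdot\eta<0$.
\end{lemma}

\begin{proof}
By time reversal it suffices to consider the future.
Until it meets an outer face, the trajectory is that of hard balls in the whole space, and such a trajectory has finitely many collisions~\cite{Vas79,BFK98}.
Also, $D^y$ is bounded, and a ball always reaches the convex wall transversally.
So a trajectory that is not forward regular makes finitely many simple transversal collisions, and then one of two events occurs.

First, the flight may be tangent to a cylinder $|x|=a$, where $x=q_i-q_k$ or $x=q_k-y_j$.
Let $g\ne0$ be the velocity of $x$.
Such flights are zeros of the function $\min_\tau|x+\tau g|^2-a^2$.
At time $\tau$ before the tangency, its differential satisfies $\eta=\tau\xi\ne0$.

Second, two constraints may be reached at once, both transversally.
Their inner normals are not opposite, since both make an obtuse angle with $v$.
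Nor are they equal.
Equal normals would involve the same balls, two obstacles give different normals, and $-\nu(q_k)\ne(q_k-y_j)/a$ because $y_j\in K$.
Thus the two constraints meet along a $C^1$ manifold $\Gamma$ of codimension two, to which $v$ is not tangent.
The states $(p-\tau v,v)$, with $p\in\Gamma$ and $\tau>0$, form locally a $C^1$ hypersurface.
Its conormal again satisfies $\eta=\tau\xi\ne0$.

In both cases $\xi\cdot\eta>0$ shortly before the event.
By~\eqref{eq:mono} this persists when we pull back through the earlier collisions, and countably many local pieces suffice.
\end{proof}

For empty $y$, the lemma shows that $T$ and its inverse are defined almost everywhere.
The invariance of $\mu$ is Liouville's theorem.

From now on states may carry a clock, $z=(t,q,v)$, and free flight is $\Phi^\tau z=(t+\tau,q+\tau v,v)$.
Identities between measurable functions are meant almost everywhere, with surface measure on hypersurfaces.
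A bounded measurable function $U$ on an open set of states is \emph{transported} if $(\partial_t+v\cdot\nabla_q)U=0$ in the sense of distributions.
We always take the version that is constant along free flights.
It has a \emph{boundary value} at each state where $q$ lies on a face and $v$ is transversal to it.

A set of flights crossing a $C^1$ hypersurface transversally is null if and only if the set of crossing states is null.
So boundary values are well defined almost everywhere, and identities can be carried along flights.
We say that $U$ is \emph{collision invariant} if its boundary values on collision faces are invariant under~\eqref{eq:coll}.
Write $\sigma=(|v_i|^2)_{i\in I}$.

\begin{lemma}\label{le:rigid}
Let $U$ be transported and collision invariant on $\R\times D^y\times\R^{d|I|}$.
Suppose that every point of an outer face has a neighbourhood in that face on which the boundary value is a function of $\sigma$ alone, for all times and velocities.
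Then $U$ is a function of $\sigma$ on each connected component of $D^y$.
\end{lemma}

\begin{proof}
Almost every state is forward regular, so $U$ does not depend on $t$, and we drop the clock.
Call a collision \emph{generic} if its two outgoing velocities are linearly independent.
We use the following fact.
\begin{itemize}
\item[$(*)$] Suppose that a covector has $\xi=0$ at two times, that the collisions in between are generic, and that $\eta=(b_iv_i)_{i\in I}$ at the later time, with $b_i\in\R$.
Then $\eta=(b_iv_i)_{i\in I}$ throughout, and $b_i=b_j$ for each colliding pair.
\end{itemize}
Indeed, \eqref{eq:mono} forces $\xi=0$ in every flight and $\Theta\eta^-=0$ at every collision.
At the last collision we get $b_iv_i^+-b_jv_j^+\in\R(v_i^+-v_j^+)$, so $b_i=b_j$.
Then $\eta^-=S\eta^+$ has the same form, and we continue backwards.

\emph{Step 1. We show that $\nabla_qU=0$ near a forward regular state $z$.}
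The trajectories starting near $z$ have the same collisions, which define a graph $\mathcal G$ on $I$.
At a fixed time shortly before reaching the outer face they fill an open set $O$, on which $U=c(\sigma)$.
It suffices to show that the derivative of $c$ along $e_i-e_j$ vanishes, for every edge $ij$ of $\mathcal G$, near every $\sigma^0\in\sigma(O)$ with positive entries.
For then $U$ depends, near $z$, only on the energies of the components of $\mathcal G$, and these are conserved by the collisions.

Let $L=\{\sigma=\sigma^0\}\cap O$.
Its conormals are the covectors with $\xi=0$ and $\eta=(b_iv_i)$.
We claim that almost every point of $L$ is backward regular and has only generic collisions back to the outer face.
The hypersurfaces of Lemma~\ref{le:sing} have $\xi\ne0$, so they are transversal to $L$.

Next, suppose that a backward regular point of $L$ has a non-generic collision in its past.
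Consider the most recent one, between $i$ and $j$, labelled so that $v_i\ne0$ just after it.
Fix $e=v_i$ and a nonzero $e'\perp e$, and evaluate
\[
f=(e\cdot v_i)(e'\cdot v_j)-(e'\cdot v_i)(e\cdot v_j)
\]
shortly after that collision.
This function vanishes on all dependent pairs.
At our point, $\nabla_{v_j}f=|e|^2e'$ is not a multiple of $v_j$.
By $(*)$, the covector $\dd f$ is not carried to a conormal of $L$.
Such points therefore lie on countably many hypersurfaces of $L$, which proves the claim.

Take a point of $L$ as in the claim.
Shortly after its trajectory left the outer face, $U$ was independent of $q$.
Near our point, $U$ is thus annihilated by two smooth distributions: the kernel of $\dd\sigma$, and the image of $\{\delta v=0\}$ under the flow.
By $(*)$, their common annihilator is spanned by the differentials of the energies of the components of the collision graph of this trajectory.
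The same holds at nearby states.
So the sum of the two distributions has constant rank, and $U$ is locally a function of those energies.
This collision graph contains $\mathcal G$, which completes the step.

\emph{Step 2.}
By time reversal, $\nabla_qU=0$ also near backward regular states.
The states that are regular in neither direction form a relatively closed set.
Apart from $\{v=0\}$, it is covered by the intersections of the two kinds of hypersurfaces in Lemma~\ref{le:sing}.
These intersections are transversal, because $\xi\cdot\eta$ has opposite signs on the two conormals.
So the set is covered by countably many manifolds of codimension at least two, and almost every line parallel to a coordinate axis misses it.

Hence $\nabla_qU=0$ everywhere, and $U$ is a function of $v$ on each component.
Each component has an outer face, and the boundary value there shows that this function depends only on $\sigma$.
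\end{proof}

\section{Markov chains and their first integrals}
\label{sec:markov}

\begin{definition*}
A transported function on $\R\times D^y\times\R^{d|I|}$ is a \emph{first integral} if it is collision invariant, and if its boundary value on the wall face of any ball $l$ does not depend on the direction of $v_l$, whether incoming or outgoing.
\end{definition*}

The dependence on time will be needed only in Section~\ref{sec:mixing}.
Both theorems rest on the following statement, whose proof occupies Section~\ref{sec:proof}.

\begin{proposition}\label{pr:main}
On each component $Q$ of $\C$, every first integral is a function of the kinetic energies of the groups of $Q$.
\end{proposition}

The link with the chain is the recurrence argument of~\cite{MRSTV15}, in measurable form.
Write a point of $\Sigma$ as $(\omega,\theta)$, where $\theta$ is the direction of the ball on the wall and $\omega$ collects the remaining coordinates.

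\begin{lemma}\label{le:rec}
If $A$ is absorbing then, up to null sets, $TA=A$ and $\mathbf 1_A(\omega,\theta)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $A'=TA$, and let $A_\omega$ and $A'_\omega$ denote the fibres over $\omega$.
For almost every $\omega$ and almost every $\theta\in A'_\omega$, the set $A_\omega$ contains almost every $\theta'$ with $\rho(\theta,\theta')>0$.
By (H), $A_\omega$ contains almost all of a neighbourhood of the essential closure of $A'_\omega$.
In particular $A'\subset A$ up to a null set.

Since $T$ preserves the finite measure $\mu$, we get $A'=A$.
The essential closure of $A_\omega$ is then both open and closed in the hemisphere, and $A_\omega$ has full measure in it.
So $A_\omega$ is null or conull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erg}]
Let $A$ be absorbing.
For $q\in Q$ and $|v|=1$, let $u(q,v)$ be the value of $\mathbf 1_A$ at the last point of $\Sigma$ on the backward trajectory.
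Extend $u$ by homogeneity of degree zero in $v$, and by zero outside $Q$.
By Lemma~\ref{le:rec}, $u$ is a first integral.
By Proposition~\ref{pr:main} it is constant on $Q$, so $\mu(A)\in\{0,1\}$.

If $f$ and $g$ are distinct stationary densities, then $(f-g)_+$ is stationary as well.
The set $\{f>g\}$ is then absorbing and has intermediate measure, which is impossible.

If the cosine law is preserved, then $\mu$ is stationary, and it is ergodic by the first part.
Let $\varphi^*(x)$ be the integral of $\varphi$ along the trajectory from $x\in\Sigma$ to the next collision with the wall.
By Liouville's theorem, $\int\varphi^*\dd\mu$ is a fixed positive multiple of $\int\varphi\,\dd\lambda$.
For $\varphi\ge0$, the last assertion follows from Birkhoff's theorem applied to $\varphi^*$ and to $1^*$.
The general case follows by linearity.
\end{proof}

\section{Proof of the classification of first integrals}
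\label{sec:proof}

Let $u$ be a first integral on $\C$.
We first describe the positions at which balls will be parked.

\begin{definition*}
An \emph{anchor} is a family $y=(y_j)_{j\in C}$, with $C\subset\{1,\dots,N\}$, built from the empty family by repeatedly adding a position $x$ for a new ball in one of two ways.
\begin{itemize}
\item A \emph{root} is a point $x\in\partial K$ with $|x-y_j|>a$ for all $j$.
It starts a new \emph{tree}.
\item A \emph{leaf} is a point $x\in\inte K$ with $|x-y_j|=a$ for one $j$, its \emph{parent}, and $|x-y_i|>a$ for $i\ne j$.
It joins the tree of its parent.
We require that $x-y_j$ is not parallel to the normal $\nu$ at the root of that tree.
\end{itemize}
The order of the construction and the parents are part of the data.
Anchors \emph{near} $y$ have the same data and nearby positions.
\end{definition*}

The balls outside $C$ are \emph{free}, and $D^y$ refers to them.
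Let $D^y_\delta$ be the part of $D^y$ where all free balls are at distance more than $a+\delta$ from all the $y_j$.
Each tree $\alpha$ carries an energy $E_\alpha>0$, and $E=(E_\alpha)$ is treated as a parameter.
If $y'=(y,x)$ is obtained by adding ball $l$, put
\[
\pi(E,v_l)=(E,|v_l|^2)\ \text{ for a root},\qquad
\pi(E,v_l)=E+|v_l|^2e_\alpha\ \text{ for a leaf of the tree }\alpha .
\]

We write $z_k=(q_k,v_k)$.
The function $U^y(E,z)$ below should be thought of as the value of $u$ when the balls of $C$ are parked near $y$ and the free balls are in state $z$.
When no free ball is left, $z$ is just the clock.

\begin{proposition}\label{pr:park}
There are functions $U^y(E,z)$, one for each anchor, with $U^\emptyset=u$ and the following properties.
\begin{itemize}
\item[(A1)] $U^y$ is a first integral on $D^y$.
\item[(A2)] Near any point of an obstacle face where ball $k$ touches the tree $\alpha$, the boundary value of $U^y$ has the form $W(E+|v_k|^2e_\alpha,z')$, for all velocities.
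Here $z'$ consists of the clock and the states of the other free balls.
\item[(A3)] For each $\delta>0$, we have $U^{\tilde y}=U^y$ on $D^y_\delta$ for all anchors $\tilde y$ near $y$.
\item[(A4)] Let $y'=(y,x)$ be obtained by adding ball $l$.
Near any simple point of $\partial D^y$ with $q_l=x$, the boundary value of $U^y$ is $U^{y'}(\pi(E,v_l),z)$, where $z$ omits ball $l$.
\end{itemize}
\end{proposition}

In (A2), the function $W$ does not change when $q_k$ moves over a connected piece of the sphere, as long as the boundary points remain simple.

Two elementary observations will be used repeatedly.
First, if $f(x)=g(x')$ for almost every $(x,x')$ in an open set, then $f$ is locally constant on the projection of that set, by Fubini's theorem.
The second is the following.

\begin{lemma}\label{le:vel}
Suppose that a transported function is locally of the form $V(E+|v_k|^2e_\alpha,q_k,z')$.
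Then $V$ is locally independent of $q_k$, and it is transported in $z'$.
\end{lemma}

\begin{proof}
Take $E+|v_k|^2e_\alpha$ as a coordinate in place of $E$.
The transport equation becomes $v_k\cdot\nabla_{q_k}V+(\partial_t+v'\cdot\nabla_{q'})V=0$.
It is affine in $v_k$ and holds for an open set of $v_k$, so both terms vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:park}]
We use induction on the number of points.
For the empty anchor, (A2) and (A3) are vacuous.
Assume (A1)--(A3) for all anchors of a given size, and let $y'=(y,x)$ be obtained from one of them by adding ball $l$.
Below, $z=(t,q,v)$ omits ball $l$.
Steps 1 and 2 define the transported function $U^{y'}$ and prove (A3) and (A4).
Steps 3 to 5 prove the boundary conditions.

\smallskip
\emph{Step 1. Parking a root.}
By (A1), the boundary value of $U^y$ on the wall face of $l$ has the form $F(E,s,p,z)$, where $p=q_l$ and $s=|v_l|$.
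We show that $F$ is locally independent of $p$ and transported in $z$.

Let $p\ne p'$ be close points of $\partial K$, and put $\tau=|p-p'|/s$.
By strict convexity, their chord lies in $\inte K$ and is transversal at both ends.
Also, $p'\mapsto(p'-p)/|p'-p|$ is a local $C^1$ diffeomorphism.
If $\tau$ is small, no other contact occurs while $l$ crosses the chord.
Crossing it in the two directions gives, for almost all values of the variables,
\[
F(E,s,p',\Phi^{\tau}z)=F(E,s,p,z)=F(E,s,p',\Phi^{-\tau}z).
\]
Thus $F(E,s,p',\cdot)$ is locally invariant under $\Phi^{2\tau}$ for arbitrarily small $\tau$, so it is transported.
The same identity then shows that $F$ is locally independent of $p$.

If $x$ is a root, we define $U^{y'}$ by
\begin{equation}\label{eq:root}
U^{y'}((E,s^2),z)=F(E,s,p,z)\qquad\text{for $p$ near $x$}.
\end{equation}
If all balls of $q\in D^{y'}$ are at distance more than $a+\delta$ from $x$, this holds on a connected neighbourhood of $x$ that depends only on $\delta$ and $y'$.
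Property (A4) is immediate.
Property (A3) follows from~\eqref{eq:root} and (A3) for $y$.

\smallskip
\emph{Step 2. Parking a leaf.}
Let $x$ be a leaf with parent $j$, in a tree $\alpha$ with root $y_r$.
Since $x-y_j$ is not parallel to $\nu(y_r)$, there is a curve $p(\tau)$ in $\partial K$, straight in a chart, with $p(0)=y_r$ and $p'(0)\cdot(x-y_j)>0$.
Let $y^\tau$ be obtained from $y$ by translating the whole tree $\alpha$ by $p(\tau)-y_r$.

Given $0<\delta<a$, choose $\tau_0>0$, and then an open ball $B\subset\inte K$ centred at $x$ of radius less than $\delta$, so that:
\begin{itemize}
\item for $|\tau|\le\tau_0$, the family $y^\tau$ is an anchor within $\delta/2$ of $y$, and $B$ is at distance more than $a$ from $y_i^\tau$ for all $i\ne j$;
\item for $q_l\in\overline B$, the function $\tau\mapsto|q_l-y_j^\tau|$ has negative derivative on $[-\tau_0,\tau_0]$, and it equals $a$ at some $\tau(q_l)\in(-\tau_0,\tau_0)$.
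\end{itemize}
Let $\Omega$ be the set of configurations of the free balls in $\inte K$, with all mutual distances larger than $a$, such that $q_l\in B$ and the other balls are at distance more than $a+\delta$ from $y$.

The function $U^{y^\tau}$ is defined on the part of $\Omega$ where $\tau(q_l)>\tau$.
By (A3) and compactness of intervals, these functions agree on overlaps.
They define a transported function $V$ on $\Omega$, equal to $U^y$ where $\tau(q_l)>0$.

The restriction of $V$ to the hypersurface $\{\tau(q_l)=\tau\}$ is the boundary value of $U^{y^\tau}$ on an obstacle face.
By (A2), it depends on $(E,v_l)$ only through $E+|v_l|^2e_\alpha$.
These hypersurfaces foliate $\Omega$, so the same is true of $V$, by Fubini's theorem.
By Lemma~\ref{le:vel}, $V$ is locally independent of $q_l$.

Suppose that at most one of the other balls is within $a+\delta$ of $x$.
The allowed positions of $l$ then form the set $B$ minus at most one larger ball, which is connected.
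For such configurations,
\begin{equation}\label{eq:zone}
V(E,z_l,z)=V_0(E+|v_l|^2e_\alpha,z),
\end{equation}
with $V_0$ transported.
Define $U^{y'}=V_0$ on $D^{y'}_\delta$.
Then
\begin{equation}\label{eq:leaf}
U^y(E,z_l,z)=U^{y'}(\pi(E,v_l),z)\qquad\text{for } q\in D^{y'}_\delta,\ q_l\in B,\ |q_l-y_j|>a .
\end{equation}
This identity shows that the definition does not depend on $\delta$ or on the other choices.
It also gives (A4).

The same construction, with the same $\tau_0$, $B$ and $\Omega$, applies to every $\tilde y$ near $y$.
By (A3) for $y$, the resulting function agrees with $V$ when $q_l$ lies in a fixed open part of $B$ away from the parent.
So it has the same $V_0$.
This proves (A3) for $y'$.

\smallskip
\emph{Step 3. The old faces.}
For small $\epsilon>0$ we define an open set $\mathcal Z_\epsilon$ of states $z_l$.
If $x$ is a root, we require that $q_l\in\inte K$ and that the flight of $l$ meets $\partial K$, in both time directions, within time $\epsilon$ and within distance $\epsilon$ of $x$.
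If $x$ is a leaf, we require that $q_l+\tau v_l$ is within $\epsilon$ of $x$ and at distance more than $a$ from the parent, for all $|\tau|\le1$.
These sets shrink as $\epsilon$ decreases.
They contain states of every positive speed in the first case, and of arbitrarily small speed in the second.

Let $b_0$ be a transversal state on a face of $D^{y'}$ other than an obstacle face of $x$.
We claim that, for small $\epsilon$, the boundary values satisfy
\begin{equation}\label{eq:bridge}
U^{y'}(\pi(E,v_l),b)=U^y(E,z_l,b)\qquad\text{for $b$ near $b_0$ and $z_l\in\mathcal Z_\epsilon$}.
\end{equation}
Follow $b$ for a short fixed time $\tau_1\le1$, forward or backward, in the direction that leads into $D^{y'}$.
No other face is met, and the balls stay at distance more than $a+\delta$ from $x$, for some $\delta>0$.

In the leaf case, the final configuration lies in some $D^{y'}_{\delta'}$, and \eqref{eq:leaf} applies there if $\epsilon$ is small.
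In the root case, $l$ reaches the wall during this time if $\epsilon<\tau_1$, and \eqref{eq:root} applies at that moment.
Both functions are constant along flights, so~\eqref{eq:bridge} follows.

Each condition in (A1) compares two boundary states with the same configuration.
Property (A2), at an old obstacle in a tree $\beta$, compares two boundary states with the same $z'$ and the same value of $E'+|v_k|^2e_\beta$, where $E'$ is the energy parameter of $U^{y'}$.
For this last comparison, fix a small connected piece of the sphere for $q_k$.

In every case, apply~\eqref{eq:bridge} near both states with the same $z_l$.
The required equality then follows from the corresponding property of $U^y$.
Countably many such neighbourhoods cover almost all pairs of states.
This proves (A1) for $y'$, and (A2) at the old obstacles.

It remains to prove (A2) at $x$.
Let $q^*$ be a simple point of $\partial D^{y'}$ with $|q_k^*-x|=a$, and let $\alpha$ be the tree of $x$.
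For a function of $(E',z)$, a hat will denote the same function written in the variables $\hat E=E'+|v_k|^2e_\alpha$ and $z$.
Thus $v_k$ ranges over the ball $|v_k|^2<\hat E_\alpha$.

\smallskip
\emph{Step 4. A leaf absorbs energy.}
Take $\delta$ small in Step 2.
Then $V_0$ is defined, by~\eqref{eq:zone}, for $q$ in a full neighbourhood of $q^*$.
It agrees with $U^{y'}$ on the part of this neighbourhood that lies in $D^{y'}$.

Locally, $V$ is one of the functions $U^{y^\tau}$, so it is invariant under collisions of $l$ with $k$.
Such a collision preserves $\hat E$ and replaces $v_k$ by
\begin{equation}\label{eq:kick}
v_k^+=v_k-\kappa m,\qquad m=(q_l-q_k)/a,\qquad \kappa=(v_k-v_l)\cdot m .
\end{equation}
Fix $(\hat E,q,v_k)$.
Then $m$ ranges over a nonempty open subset of the unit sphere, and $v_l$ ranges over the ball $|v_l|^2<\hat E_\alpha-|v_k|^2$.
The map $(m,v_l)\mapsto v_k^+$ is a submersion where $\kappa\ne0$.

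So $\hat V_0$ takes equal values at $v_k$ and $v_k^+$ for almost every pair in an open set that projects onto all $v_k$.
Hence $\hat V_0$ is independent of $v_k$.
By Lemma~\ref{le:vel} it is also independent of $q_k$, which gives (A2).

\smallskip
\emph{Step 5. A root absorbs energy.}
Put $m^*=(x-q_k^*)/a$ and $\nu^*=\nu(x)$.
Since $q_k^*\in\inte K$, we have $m^*\cdot\nu^*>0$.

Fix a velocity with $v_k\cdot m^*\ne0$.
We first note that~\eqref{eq:root} remains true for nearby velocities, $q\in D^{y'}$ near $q^*$, and $p$ near $x$ with $|p-q_k|>a$.
Indeed, follow $z$ for a short fixed time in the direction in which $k$ recedes from $x$.
Then $k$ recedes from $p$ as well, and at the end~\eqref{eq:root} applies.
Both sides are transported.

Now suppose that $k$ is incoming, $v_k\cdot m^*>0$, and let $s>0$.
Choose a unit vector $e\perp\nu^*$ with $e\cdot m^*\le0$, and put
\[
w=s(e\cos\phi-\nu^*\sin\phi)
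\]
for a small $\phi>0$.
Then $w\cdot m^*<0$, so $\kappa=(v_k-w)\cdot m^*>v_k\cdot m^*$.
Put $w^+=w+\kappa m^*$ and $v_k^+=v_k-\kappa m^*$.
If $\phi$ is small enough, then $w$ is not parallel to $m^*$, and
\begin{equation}\label{eq:open}
w\cdot\nu^*<0<w^+\cdot\nu^*,\qquad v_k^+\cdot m^*=w\cdot m^*<0 .
\end{equation}
All these conditions are open.

Let $q\in D^{y'}$ be close to $q^*$.
The point of the segment $[q_k,x]$ at distance $a$ from $q_k$ lies in $\inte K$ and is close to $x$.
So there is a nonempty open set of $m$ for which $q_l=q_k+am$ lies in $\inte K$ close to $x$.
Let $l$ collide with $k$ there, with a velocity close to $w$.

By~\eqref{eq:open}, ball $l$ left the wall near $x$ shortly before the collision, and it returns to the wall near $x$ shortly after.
Ball $k$ is incoming before the collision and outgoing after it.
Apply the extension of~\eqref{eq:root} at these two moments.
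Since $U^y$ is a first integral, we obtain
\begin{equation}\label{eq:scatter}
\hat U^{y'}(\hat E,q_k,v_k,z')=\hat U^{y'}(\hat E,q_k,v_k^+,z'),
\end{equation}
with $v_k^+$ given by~\eqref{eq:kick}.

For fixed $(\hat E,q,v_k)$, the velocity $v_l$ now varies on a sphere.
As $v_l$ is not parallel to $m$ and $\kappa\ne0$, the map $(m,v_l)\mapsto v_k^+$ is again a submersion.
So $\hat U^{y'}$ is locally independent of $v_k$, for all $q\in D^{y'}$ near $q^*$ and all velocities near the given one.
By Lemma~\ref{le:vel}, it is a function of $(\hat E,z')$ there.

This argument applies at every incoming state on the face.
For fixed $(\hat E,z')$, the incoming states $z_k$ over a connected piece of the sphere form a connected set.
The incoming boundary value is therefore a single function $W^-(\hat E,z')$.

Time reversal preserves all our hypotheses, so the outgoing boundary value is a single function $W^+(\hat E,z')$.
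For $q$ close to $q^*$, the two sides of~\eqref{eq:scatter} are $W^-$ and $W^+$.
Hence $W^-=W^+$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
We show, by downward induction on the number of points of $y$, that on each component of $D^y$ the function $U^y$ depends only on $E$ and on the speeds of the free balls.
If no ball is free, $U^y(E,t)$ is transported, so it depends only on $E$.

Otherwise we check the hypothesis of Lemma~\ref{le:rigid}.
At a point of a wall face, the position $x$ of the ball on the wall is a root for $y$.
By (A4) and the inductive hypothesis, the boundary value nearby depends only on $E$ and the speeds.

At a point of an obstacle face, the position of the touching ball is a leaf for $y$, unless it is one of two exceptional points of the sphere.
In either case there are leaves $x$ arbitrarily close to it.
By (A4), the function $W$ of (A2) is $U^{(y,x)}$, so we reach the same conclusion.
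Lemma~\ref{le:rigid}, applied for almost every $E$, completes the induction.

For the empty anchor this gives $u=c(\sigma)$ on $Q$.
Let $i$ and $j$ be neighbours.
Their collision transfers the amount $(v_j\cdot m)^2-(v_i\cdot m)^2$ from $\sigma_j$ to $\sigma_i$.
For fixed $\sigma$ and $m$, as the directions of $v_i$ and $v_j$ vary, this amount has a positive density on $(-\sigma_i,\sigma_j)$.
So $c$ is constant in the direction $e_i-e_j$, and it depends only on the energies of the groups.
\end{proof}

\section{Mixing in continuous time}
\label{sec:mixing}

We use the following theorem of Foguel~\cite{Fog63}; see~\cite{Ben78} for continuous time.
Let $(\mathcal P_t)_{t\ge0}$ be a strongly continuous contraction semigroup on a Hilbert space, and let
\[
\mathcal H_0=\{g:\ \|\mathcal P_tg\|=\|\mathcal P_t^*g\|=\|g\|\text{ for all }t\ge0\}.
\]
Then $\mathcal H_0$ is a closed invariant subspace, on which $\mathcal P_t$ extends to a unitary group.
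Moreover, $\mathcal P_tf\to0$ weakly for every $f\perp\mathcal H_0$.

\begin{proof}[Proof of Theorem~\ref{th:mix}]
The suspension of the stationary chain is a stationary Markov process $(Z_t)_{t\in\R}$ with marginal $\lambda$.
Its semigroup $\mathcal P_t$ on $L^2(\lambda)$ is strongly continuous.
It suffices to show that $\mathcal H_0$ contains only constants.

Let $g\in\mathcal H_0$ be real, and let $h(t,\cdot)$ be a jointly measurable version of $\mathcal P_{-t}g$.
For $s<t$,
\[
\mathbb E[h(t,Z_t)\mid Z_s]=h(s,Z_s).
\]
The variables $h(t,Z_t)$ and $h(s,Z_s)$ have the same $L^2$ norm, so they are equal.
Put $u=\arctan h$.
By Fubini's theorem, almost surely the function $t\mapsto u(t,Z_t)$ is constant outside a null set of times.
Since $Z_t$ has law $\lambda$ and moves deterministically between collisions with the wall, $u$ is transported and collision invariant.

The collisions with the wall, recorded by their time and their specular state $(\omega,\theta)$, have intensity proportional to $\dd t\,\dd\mu$.
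Let $f^-(\theta)$ be the boundary value of $u$ just before such a collision, and let $f^+(\theta')$ be the value just after it, if the outgoing direction is $\theta'$.
For almost every $(t,\omega)$, we have $f^-(\theta)=f^+(\theta')$ for almost every pair with $\rho(\theta,\theta')>0$.
By (H) and the connectedness of the hemisphere, $f^-$ and $f^+$ are the same constant.

Hence $u(|v|t,q,v/|v|)$, extended by zero outside $Q$, is a first integral.
By Proposition~\ref{pr:main}, on $Q$ it depends only on $|v|$.
So $u$ is constant, and therefore $g$ is constant.
\end{proof}

\end{document}
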